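\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Ec}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lf}{{\leftarrow}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ent}{ent}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Asymptotics of the number of vertices]
{Asymptotics of the number of vertices in Gelfand--Zetlin polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gelfand--Zetlin polytope of a regular weight of $GL_n$ has
$\beta^{n(n-1)/2}e^{\Theta(n)}$ vertices, where $\beta=1.38135\dots$ is the
Mahler measure of $1+x+y$. For an arbitrary weight, the number of vertices is
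the square root of an explicit determinant, up to a factor $e^{O(n)}$.
We obtain a variational formula for the growth rate, which shows a transition
when the density of distinct parts reaches $2/3$. We also describe a typical
vertex in the regular case.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Gelfand--Zetlin polytopes index bases in representations of $GL_n$ \cite{GZ},
describe toric degenerations of flag varieties \cite{BCKS}, and provide a model
for Schubert calculus \cite{KST}.
Fix $n\ge2$ and integers $\lambda_1\le\dots\le\lambda_n$, and set $d=n(n-1)/2$.
The polytope $GZ(\lambda)\subset\R^d$ consists of all tables
$$
\begin{array}{ccccccc}
\lambda_1& &\lambda_2& &\cdots& &\lambda_n\\
 &u_{1,1}& &\cdots& &u_{1,n-1}& \\
 & &\ddots& &\cdots& & \\
 & & &u_{n-1,1}& & &
\end{array}
$$
in which each entry lies between its two upper neighbors:
$u_{i-1,j}\le u_{i,j}\le u_{i-1,j+1}$, where $u_{0,j}=\lambda_j$.
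Let $V(\lambda)$ be the number of its vertices. It depends only on $n$ and on
the set of ascents
$$
S=\{s:\lambda_s<\lambda_{s+1}\}.
$$
We write $k=|S|+1$ for the number of distinct parts of $\lambda$.

Gusev, Kiritchenko and Timorin \cite{GKT} found differential and difference
equations for the generating functions of $V(\lambda)$ with $k$ fixed, and
explicit formulas for $k\le3$. Their approach was extended to faces of all
dimensions in \cite{ACK}; see also \cite{Me}.
These results do not tell how large $V(\lambda)$ is when $k$ grows with $n$.
The main case is that of the complete flag variety, $k=n$.
Here the numbers $V_n=V(1,2,\dots,n)$ are $2$, $7$, $40$, $358$, $4884$,
$99665,\dots$ \cite{OEIS}, and we know of no earlier estimates beyond the
elementary $n!\le V_n\le 2^d$.

In this paper, we determine $V(\lambda)$ for all $\lambda$ up to a factor
$e^{O(n)}$. Set
$$
\m=\int_0^1\!\!\int_0^1\log|1+e^{2\pi ix}+e^{2\pi iy}|\,dx\,dy,
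\qquad \beta=e^{\m}=1.38135\dots
$$
Smyth \cite{Sm} showed that $\m=\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})$, where
$L(2,\chi_{-3})=1-2^{-2}+4^{-2}-5^{-2}+\dots$.
Throughout, $C$ denotes an absolute constant, which may change from line to line.

\begin{thm}
\label{t:reg}
For all $n\ge2$, we have
$$
2^{(n-1)/3}\beta^{d}\le V_n\le C^n\beta^{d}.
$$
In particular, $\log V_n=\frac{3\sqrt3}{8\pi}L(2,\chi_{-3})\,n^2+O(n)$.
\end{thm}

Since $\frac13\log2>\m/2$, the error term $O(n)$ cannot be improved.

For an arbitrary $\lambda$, define a matrix $B$ with rows and columns indexed by $S$:
$$
B_{s,s'}=\sum_{t=0}^{n-2}\left[\binom t{s-1}\binom t{s'-1}+
\binom t{n-1-s}\binom t{n-1-s'}\right].
$$

\begin{thm}
\label{t:det}
For every $\lambda$, we have
$$
\left|\log V(\lambda)-\tfrac12\log\det(I+B)\right|\le C\min(n,\,k\log n).
$$
\end{thm}

Thus a determinant of size $k-1$ gives $V(\lambda)$ up to a factor $e^{O(n)}$
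in general, and up to a polynomial factor when $k$ is fixed.

We now let $n$ tend to infinity. A sequence of weights $\lambda^{(n)}$ with
ascent sets $S_n$ \emph{has density} $\rho:[0,1]\to[0,1]$ if
$\frac1n|S_n\cap[0,xn]|\to\int_0^x\rho$ for all $x\in[0,1]$.
Let $D$ be the triangle $x,y\ge0$, $x+y\le1$.
Call a Lipschitz function $h$ on $D$ \emph{admissible} if $p=h_x$ and $q=-h_y$
satisfy $p,q\ge0$ and $p+q\le1$ almost everywhere. For such a function, set
$$
\Ec(h)=\iint_D\sigma(h_x,-h_y)\,dx\,dy,
$$
$$
\sigma(p,q)=\frac{\Lambda(\pi p)+\Lambda(\pi q)+\Lambda(\pi(1-p-q))}{\pi},
$$
where $\Lambda(\theta)=-\int_0^\theta\log(2\sin t)\,dt$ is the Lobachevsky function.

\begin{thm}
\label{t:var}
If $\lambda^{(n)}$ has density $\rho$, then $n^{-2}\log V(\lambda^{(n)})$ converges to
$$
\Phi(\rho)=\max\left\{\Ec(h):\ h\text{ is admissible},\
\tfrac d{dx}h(x,1-x)\le\rho(x)\text{ a.e.}\right\}.
$$
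We have $\Phi(\rho)\le\m/2$, with equality if and only if $\rho\ge2/3$ almost everywhere.
\end{thm}

E.g. weights whose parts have multiplicities $1,2,1,2,\dots$ give the same
growth rate as regular weights, whereas multiplicities $2,2,2,\dots$ give a
strictly smaller rate.

Our last result describes a typical vertex. Place the entry $u_{i,j}$ at the
lattice point $(a,b)=(j,n+1-i-j)$. The entries then fill the triangle
$$
\Delta=\{(a,b)\in\Z^2:\ a,b\ge1,\ a+b\le n\}.
$$
At a vertex, each entry has one of three \emph{types}: it equals only its left
upper neighbor, only its right upper neighbor, or both.
As explained in Section \ref{s:paths}, the types correspond to the three kinds
of lozenges. Let $\mu$ be the measure of maximal entropy on lozenge tilings of the plane.

\begin{thm}
\label{t:typ}
Choose a vertex of $GZ(1,2,\dots,n)$ uniformly at random, and fix $\varepsilon>0$.
\begin{enumerate}
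\item Let $\omega$ be an assignment of types to a finite set $F\subset\Z^2$, and
let $U\subset D$ be a rectangle of positive area. There is $c>0$ such that, for
large $n$ and with probability at least $1-e^{-cn^2}$, the proportion of points
$v\in\Delta\cap nU$ for which $\omega$ appears on $v+F$ is within $\varepsilon$
of $\mu(\omega)$.
\item With probability tending to $1$, we have $|u_{i,j}-j-i/2|\le\varepsilon n$
for all entries at distance at least $\varepsilon n$ from the boundary of the table.
\end{enumerate}
\end{thm}

By the first part, almost every vertex lies on $\frac23+o(1)$ of all the facets.
By the second, the Euclidean distance from almost every vertex to the interior
point $u_{i,j}=j+i/2$ is negligible compared with the diameter of the polytope.

The proofs treat a vertex as a lozenge tiling with fewer than $n$ defects.
The entropy $\m$ of lozenge tilings is classical; it also governs the tilings of
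the triangular regions recently enumerated by Yan \cite{Y}.
The main work is to control the defects.
Their positions alone can be chosen in $e^{\Theta(n\log n)}$ ways, and for a
general $\lambda$ they could a priori change even the term of order $n^2$.
Proposition \ref{p:upper} shows that defects are confined near the boundary in
the regular case. Lemma \ref{l:swap} then shows that, for every $\lambda$, they
can be moved to the boundary at a small cost.

\section{Forests and disjoint paths}
\label{s:paths}

Write $u(a,b)$ for the entry at $(a,b)$, and put $u(j,n+1-j)=\lambda_j$.
The defining inequalities become
$$
u(a,b+1)\le u(a,b)\le u(a+1,b).
$$
The line $a+b=t$ is called \emph{level} $t$. We identify $s\in\{1,\dots,n-1\}$
with the point $(s,n-s)$ of the top level of $\Delta$.
An \emph{arrow} from $(a,b)$ leads either to $(a,b-1)$ or to $(a-1,b)$; we
denote these by $\dn$ and $\lf$.
The $2n-2$ points $(0,b)$, $(a,0)$ that can be reached by an arrow from $\Delta$
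are called \emph{exits}.

A \emph{forest} is a map $\xi:\Delta\to\{\circ,\dn,\lf\}$ such that a point below
the top level is \emph{occupied} (i.e. has $\xi\ne\circ$) if and only if it
receives an arrow. The occupied points of the top level are its \emph{sources}.
A point that receives two arrows is a \emph{merge}. There are fewer than $n$
merges, since each of them reduces the number of paths by one.
The following is a form of the ladder diagram description of faces \cite{BCKS,ACK}.

\begin{prop}
\label{p:forest}
Vertices of $GZ(\lambda)$ are in bijection with forests whose set of sources is $S$.
\end{prop}

\begin{proof}
If every entry equals one of its upper neighbors, then these equalities determine
the table, so it is a vertex. Suppose that an entry $c$ lies strictly between its
upper neighbors. Then $c$ does not occur in the row above. Hence all entries
equal to $c$ in this row and below can be moved together in both directions, and
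the table is not a vertex.

Given a vertex, let $\xi(a,b)$ be $\dn$ if $u(a,b)<u(a+1,b)$, be $\lf$ if
$u(a,b+1)<u(a,b)$, and be $\circ$ otherwise. This records the type of the entry.
The point $(a,b)$ is occupied if and only if $u(a,b+1)<u(a+1,b)$.
On the top level, this means $a\in S$. Below it, this means that one of the inequalities
$$
u(a,b+1)\le u(a+1,b+1)\le u(a+1,b)
$$
is strict, i.e. that $\xi(a,b+1)=\dn$ or $\xi(a+1,b)=\lf$.
Thus both vertices and forests are built level by level, by a free binary choice
at every occupied point.
\end{proof}

A \emph{family} is a set of pairwise disjoint paths formed by arrows, each of
which starts on the top level and ends at an exit or at a point of $\Delta$.
Endpoints of the second kind are called \emph{sinks}; one-point paths are allowed.
Let $\Pc(S)$ be the set of families all of whose starting points are in $S$, and
let $\Qc(S)\subset\Pc(S)$ consist of the families without sinks.
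We write simply $\Pc$ and $\Qc$ if $S$ is the whole top level.
Let $N(S')$ be the number of families in $\Qc$ whose set of starting points is exactly $S'$.

\begin{prop}
\label{p:compare}
For every $S'\subset S$, we have
$$
2^{|S\setminus S'|}N(S')\le V(\lambda)\le|\Pc(S)|.
$$
\end{prop}

\begin{proof}
Take a family counted by $N(S')$ and put arbitrary arrows at the points of
$S\setminus S'$. Going down level by level, put $\dn$ at every point of $\Delta$
that receives an arrow but does not yet have one. We get a forest with sources
$S$, from which the family and the choices can be read off.

Conversely, in a forest, delete the arrow $\dn$ entering each merge.
This gives a family in $\Pc(S)$. The forest is recovered by putting $\dn$ at every sink.
\end{proof}

We will use two known results on lozenge tilings. Tilings of the plane are
encoded by the set $\Omega$ of maps $\xi:\Z^2\to\{\circ,\dn,\lf\}$ in which every
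occupied point receives exactly one arrow and the other points receive none.
The three symbols are the three lozenges.

\smallskip
\noindent{\bf(T1)} \cite{CKP,Sh,KOS} \emph{The entropy per point $\ent(\nu)$ of a
translation invariant probability measure $\nu$ on $\Omega$ is at most $\m$.
Equality holds for exactly one measure $\mu$. Under $\mu$, each symbol has
probability $1/3$.}
\smallskip

A \emph{height function} is an integer function $H$ on the lattice points of
$(n-1)D$ whose increments along $(1,0)$, $(0,-1)$ and $(1,-1)$ belong to $\{0,1\}$.
Height functions modulo constants correspond to families in $\Qc$. Namely,
$(a,b)$ carries $\dn$ if $H(a,b-1)>H(a-1,b-1)$, and it carries $\lf$ if
$H(a-1,b-1)>H(a-1,b)$. Prescribing the boundary values of $H$ amounts to
prescribing the starting points and the exits.

\smallskip
\noindent{\bf(T2)} \cite{CKP,Go} \emph{Let $H_n$ be height functions whose boundary
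values, rescaled by $1/(n-1)$ in all directions, converge uniformly to a function
$h_0$ on $\partial D$. Let $Z_n$ be the number of height functions with the same
boundary values as $H_n$. Then $n^{-2}\log Z_n$ converges to the maximum of
$\Ec(h)$ over admissible extensions $h$ of $h_0$. The function $\sigma$ attains
its maximum $\m$ only at $(1/3,1/3)$.}

\section{Bounds on the numbers $V_n$}
\label{s:bounds}

In this section, we prove Theorem \ref{t:reg}. We write $\Ent$ for Shannon entropy.

\begin{prop}
\label{p:lower}
We have $|\Qc|\ge\beta^d$ and $V_n\ge2^{(n-1)/3}\beta^d$.
\end{prop}

\begin{proof}
Let $\xi$ have law $\mu$. Its restriction to $\Delta$ is a family in $\Qc$, with
a random set $S'$ of starting points. Order $\Z^2$ by decreasing $a+b$, and
within a level by increasing $a$. This is a lexicographic order, so the entropy
of $\xi(v)$ conditioned on all earlier symbols is $\ent(\mu)=\m$.
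The set $S'$ is determined by the symbols on level $n+1$, which precede all
points of $\Delta$. By the chain rule,
$$
\m d\le\Ent\left(\xi|_\Delta\bigm| S'\right)\le\mathbb E\log N(S').
$$
This gives the first inequality. By Proposition \ref{p:compare}, we have
$\log V_n\ge\log N(S')+(n-1-|S'|)\log2$. The expectation of $n-1-|S'|$ is
$(n-1)/3$, which gives the second.
\end{proof}

For the upper bound, we write the transfer operator as an exterior power, as in
Lieb's solution of the dimer model \cite{Lieb}. Set
$$
R(f,g)=\frac1{2\pi}\int_{-\pi}^{\pi}\log^+|e^f+e^{g+i\theta}|\,d\theta,
$$
where $\log^+=\max(\log,0)$. This is the Ronkin function of $1+x+y$, cf. \cite{KOS}.
By Jensen's formula, $R(0,0)=\m$. For small $f$ and $g$, the integrand is
positive exactly on an interval $|\theta|<\theta_0(f,g)$, where $\theta_0$ is
smooth and $\theta_0(0,0)=2\pi/3$. Hence $R$ is smooth near the origin, and
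$R_f+R_g=2/3$ at the origin. Since $R$ is symmetric, and bounded on $[-1,1]^2$, we obtain
\begin{equation}
\label{e:R}
R(f,g)\le\m+\tfrac13(f+g)+C(f^2+g^2)\qquad(|f|,|g|\le1).
\end{equation}

\begin{lem}
\label{l:transfer}
Let $f,g:\Delta\to[-1,1]$, and suppose that the pair $(f,g)$ changes its value at
most $K$ times along each level. Give the arrows $\lf$ and $\dn$ from $v$ the
weights $e^{f(v)}$ and $e^{g(v)}$, and give a family the product of the weights
of its arrows. Then the total weight of the families in $\Pc$ with a prescribed
set $X$ of sinks is at most
$$
\exp\Bigl(\sum_{v\in\Delta}R(f(v),g(v))+C(K+1)n\Bigr).
$$
\end{lem}

\begin{proof}
There are at most $8^n$ choices for the starting points and the exits, so we may
fix them. For $2\le t\le n$, let $T_t$ be the bidiagonal matrix of weights of
arrows from level $t$ of $\Delta$ to level $t-1$, exits included.
Let $\bigwedge T_t$ be the induced map of exterior algebras. These have
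orthonormal bases $e_A$ indexed by subsets of the levels, ordered by $a$.
Arrows with distinct heads preserve this order. Therefore, the $(A',A)$ entry of
$\bigwedge T_t$ is the total weight of the ways of moving $A$ onto $A'$ without collisions.

It follows that the sum in question is a matrix entry of the product of the
operators $\bigwedge T_t$, interspersed with operators that remove the prescribed
sinks and exits. Each of the latter sends some basis vectors to distinct basis
vectors and the others to zero, so it has norm at most $1$.
The norm of $\bigwedge T$ is $e^{\varphi(T)}$, where $\varphi(T)$ is the sum of
$\log^+$ of the singular values of $T$. Thus it suffices to show that
\begin{equation}
\label{e:phi}
\varphi(T_t)\le\sum_{v\text{ on level }t}R(f(v),g(v))+C(K+1).
\end{equation}

We have $\|T_t\|\le2e$. By interlacing of singular values, deleting a column
decreases $\varphi$ by at most $\log(2e)$. Delete one column at each change of
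$(f,g)$. What remains is a direct sum of at most $K+1$ blocks with constant $f$
and $g$. A block with $r$ columns is a submatrix of a circulant matrix of size
$r+1$ with singular values $|e^f+e^g\zeta|$, where $\zeta^{r+1}=1$.
Its contribution to $\varphi$ is therefore at most
$$
\sum_{\zeta^{r+1}=1}\log^+|e^f+e^g\zeta|\le rR(f,g)+C.
$$
Indeed, the left-hand side is a Riemann sum for a bounded function of total
variation at most $2\log(2e)$. Since $R\ge0$, this proves \eqref{e:phi}.
\end{proof}

Let $\delta(a,b)=\min(a,b,n-a-b)$. This function vanishes on the top level and at
the exits, and takes each value at most $3n$ times on $\Delta$.
Write $X(P)$ for the set of sinks of a family $P$.
We now choose the weights so as to penalize sinks that are far from the boundary.
The use of a slowly varying potential for such a purpose goes back to McBryan and
Spencer \cite{MS}.

\begin{prop}
\label{p:upper}
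We have
$$
\sum_{P\in\Pc}\exp\Bigl(\frac18\sum_{x\in X(P)}\delta(x)^{1/4}\Bigr)\le C^n\beta^d.
$$
In particular, $|\Pc|\le C^n\beta^d$.
\end{prop}

\begin{proof}
For an integer $r\ge1$, set $\psi_r=r^{-1/2}\min(\delta,r)$ and
$$
f(a,b)=\psi_r(a-1,b)-\psi_r(a,b),\qquad g(a,b)=\psi_r(a,b-1)-\psi_r(a,b).
$$
Along each path the weights telescope, so a family with sinks $X$ has weight
$\exp\sum_{x\in X}\psi_r(x)$. Telescoping along horizontal and vertical lines
gives $\sum_\Delta f=\sum_\Delta g=0$.
The functions $f$ and $g$ take only the values $0$ and $\pm r^{-1/2}$, and vanish
where $\delta>r$. Hence $\sum_\Delta(f^2+g^2)\le12n$.
On each level, $\psi_r$ is piecewise linear with at most three pieces, so the
number of changes of $(f,g)$ is bounded by an absolute constant.

Let $W(X)$ be the number of families in $\Pc$ with the set of sinks $X$.
Lemma \ref{l:transfer} and \eqref{e:R} yield
$$
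W(X)\le C^n\beta^d\exp\Bigl(-\sum_{x\in X}\psi_r(x)\Bigr),
$$
with $C$ independent of $r$. Take the geometric mean of these inequalities for
$r=16^j$, $j\ge0$, with exponents $2^{-j-1}$.
If $16^j\le\delta(x)<16^{j+1}$, then
$2^{-j-1}\psi_{16^j}(x)=2^{j-1}\ge\frac14\delta(x)^{1/4}$. Therefore,
$$
W(X)\le C^n\beta^d\exp\Bigl(-\frac14\sum_{x\in X}\delta(x)^{1/4}\Bigr).
$$
Summing over all $X\subset\Delta$, we bound the sum in the statement by
$$
C^n\beta^d\prod_{x\in\Delta}\left(1+e^{-\delta(x)^{1/4}/8}\right)\le
C^n\beta^d\exp\Bigl(3n\sum_{j\ge0}e^{-j^{1/4}/8}\Bigr).
$$
The last series converges.
\end{proof}

Since $V_n\le|\Pc|$, Theorem \ref{t:reg} follows from Propositions \ref{p:lower}
and \ref{p:upper}.

\section{Proof of Theorem \ref{t:det}}
\label{s:det}

We first transfer the sinks of an arbitrary family to an auxiliary family.
The tool is switching along alternating paths, which is classical in the theory
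of monomers and dimers, see e.g. \cite{HL}.

\begin{lem}
\label{l:swap}
There is an injection
$$
\Pc(S)\times\Qc\to\Qc(S)\times\Pc,\qquad (P,Q)\mapsto(P',Q'),
$$
such that $X(Q')=X(P)$. Moreover, there is a set $Y$ of $|X(P)|$ top points and
exits such that the starting points of $Q'$ are those of $Q$ together with the
top points in $Y$, and the exits of $Q'$ are those of $Q$ that are not in $Y$.
\end{lem}

\begin{proof}
Form a bipartite graph with an in-node $v^-$ and an out-node $v^+$ for every
$v\in\Delta$, and an in-node for every exit. Join $v^+$ to $v^-$, and to $w^-$
for both possible arrows $v\to w$.
Encode a family by the matching that consists of its arrows and of the edges
$v^+v^-$ for all points $v\in\Delta$ not on its paths.
This identifies $\Pc$ with the set of matchings that cover $v^-$ for all
$v\in\Delta$ below the top level.
The uncovered out-nodes are the sinks, the uncovered top in-nodes are the
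starting points, and the covered exits are the exits of the family.

Let $x\in X(P)$. The node $x^+$ is covered by $Q$ but not by $P$. Hence it is an
end of a path in the symmetric difference of $P$ and $Q$.
Starting from $x^+$, this path goes to in-nodes along edges of $Q$, and to
out-nodes along edges of $P$. As $Q$ covers all out-nodes, the path ends at an
in-node $y^-$ covered by $Q$ but not by $P$.
Thus $y$ is either a starting point of $P$ but not of $Q$, or an exit of $Q$ but
not of $P$. Different sinks give disjoint paths. Let $Y$ be the set of all these points $y$.

Exchange the edges of $P$ and $Q$ along all these paths, and call the resulting
matchings $P'$ and $Q'$. Then $P'$ covers all out-nodes, and all in-nodes covered
by $P$. Hence $P'\in\Qc(S)$. The matching $Q'$ covers the same nodes as $Q$,
except for $x^+$, $x\in X(P)$, and $y^-$, $y\in Y$. Hence $Q'$ belongs to $\Pc$
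and is as described. The exchange preserves the symmetric difference, and the
paths used are its components ending at the sinks of $Q'$. So the map can be inverted.
\end{proof}

\begin{prop}
\label{p:sinks}
We have $|\Pc(S)|\le\min(C^n,n^{Ck})\,|\Qc(S)|$.
\end{prop}

\begin{proof}
By Lemma \ref{l:swap} and Propositions \ref{p:lower} and \ref{p:upper},
$$
\frac{|\Pc(S)|}{|\Qc(S)|}\le\frac{|\Pc|}{|\Qc|}\le C^n.
$$

For the second bound, embed $\Delta$ and its exits in the cylinder
$\Z^2/\Z(2n,-2n)$. Each level of the cylinder is a copy of $\Z/2n\Z$.
For subsets $A$, $A'$ of $\Z/2n\Z$, let $T_{A',A}$ be the number of ways of moving
$A$ onto $A'$ along arrows without collisions.
Reversing the arrows shows that the transpose of $T$ is $T$ composed with a
rotation. Since $T$ commutes with rotations, it is normal, and $\kappa=\|T\|>0$
is its spectral radius. By the Perron--Frobenius theorem, $Tw=\kappa w$ for a
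unit vector $w$ with nonnegative entries.

Consider systems of disjoint paths on the cylinder that go from level $n+1$ to
level $0$. Give such a system the weight $w_Aw_{A'}$, where $A$ and $A'$ are its
sets of initial and final points. The total weight is
$\langle w,T^{n+1}w\rangle=\kappa^{n+1}$.
Each system restricts to a family $Q\in\Qc$ on $\Delta$.
Given $P\in\Pc(S)$ with sinks $X$, replace $Q$ with $Q'$ and leave the rest of
the system unchanged. In the modified system, paths stop at the points of $X$,
and new paths begin at the points of $Y$. Levels $0$ and $n+1$, and hence the
weight, are not affected.

For given $X$ and $Y$, the total weight of the modified systems is at most
$\kappa^{n+1}$. Indeed, it is bounded by the expression obtained from
$\langle w,T^{n+1}w\rangle$ by inserting operators that add or remove prescribed
points, and these have norm at most $1$.
There are at most $(3n)^{|X|}$ choices of $Y$. The family $P$ and the original
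system are determined by $P'$ and the modified system. Comparing total weights,
we find that at most $(3n)^{|X|}|\Qc(S)|$ families in $\Pc(S)$ have the set of
sinks $X$. It remains to sum over all $X\subset\Delta$ with $|X|<k$.
\end{proof}

Summing the first inequality of Proposition \ref{p:compare} over $S'\subset S$,
we obtain $|\Qc(S)|\le(3/2)^{k-1}V(\lambda)$. Together with the second inequality
and Proposition \ref{p:sinks}, this gives
\begin{equation}
\label{e:VQ}
\bigl|\log V(\lambda)-\log|\Qc(S)|\bigr|\le C\min(n,k\log n).
\end{equation}

Let $M$ be the matrix whose entry $M_{s,e}$ is the number of paths from $s\in S$
to the exit $e$. For $0\le t\le n-2$, this entry is $\binom t{s-1}$ if
$e=(0,n-1-t)$, and $\binom t{n-1-s}$ if $e=(n-1-t,0)$. Thus $B=MM^{\top}$.
Let $N(S',E)$ be the number of families in $\Qc$ with starting points $S'$ and
exits $E$. The starting points and the exits lie on disjoint arcs of the boundary
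of the triangle, so disjoint paths can match them in only one way.
By the Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV}, we have
$N(S',E)=|\det M_{S',E}|$. The Cauchy--Binet formula now gives
$$
\det(I+B)=\sum_{S',E}N(S',E)^2,\qquad\text{whereas}\qquad
|\Qc(S)|=\sum_{S',E}N(S',E).
$$
Both sums run over the pairs with $S'\subset S$ and $|E|=|S'|$. The number of such
pairs is $J=\binom{2n+k-3}{k-1}\le\min(8^n,(3n)^k)$. Therefore,
$$
\det(I+B)\le|\Qc(S)|^2\le J\det(I+B).
$$
In view of \eqref{e:VQ}, this proves Theorem \ref{t:det}.

\section{Proof of Theorem \ref{t:var}}

By \eqref{e:VQ}, we may replace $V(\lambda^{(n)})$ with $|\Qc(S_n)|$, and hence
with the largest of the numbers $N(S',E)$, $S'\subset S_n$.
Call an admissible function \emph{allowed} if $\frac d{dx}h(x,1-x)\le\rho(x)$
almost everywhere.

Choose $S'$ and $E$ that maximize $N(S',E)$. Pass to a subsequence along which
$n^{-2}\log N(S',E)$ tends to its upper limit and the rescaled boundary heights,
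normalized to vanish at the origin, converge uniformly. This is possible since
they are uniformly Lipschitz. As $S'\subset S_n$, every admissible extension of
the limit is allowed. By (T2), the upper limit equals $\Ec(h^*)$ for some allowed $h^*$.

It remains to show that the lower limit is at least $\Ec(h)$ for every allowed
$h$; this will also prove that the maximum is attained.
Set $\gamma(a,b)=\max(0,a,-b)$. This function is subadditive. An integer function
$H$ is a height function if and only if
\begin{equation}
\label{e:gamma}
H(w)-H(v)\le\gamma(w-v)\quad\text{for all }v,w,
\end{equation}
and the same inequality characterizes admissible functions on $D$. In particular,
$H_n(v)=\lfloor(n-1)h(v/(n-1))\rfloor$ is a height function.

Since $0\le\frac d{dx}h(x,1-x)\le\rho(x)$, we can choose subsets $S'_n\subset S_n$
with density $\frac d{dx}h(x,1-x)$. To do so, divide $[0,n]$ into short intervals
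and select the appropriate number of elements of $S_n$ in each of them.
Let $G$ be the function on the side $a+b=n-1$ such that $G(0,n-1)=H_n(0,n-1)$ and
the increment $G(s,n-1-s)-G(s-1,n-s)$ is $1$ for $s\in S'_n$ and $0$ otherwise.
Then $\eta=\max|G-H_n|$, taken over this side, is $o(n)$. Set
$$
G^+(v)=\min_w\bigl(G(w)+\gamma(v-w)\bigr),\qquad
G^-(v)=\max_w\bigl(G(w)-\gamma(w-v)\bigr),
$$
where $w$ runs through the same side. These are height functions that extend $G$.
By \eqref{e:gamma}, we have $G^+\ge H_n-\eta$ and $G^-\le H_n+\eta$. Hence
$$
\widetilde H_n=\max\bigl(G^-,\min(H_n,G^+)\bigr)
$$
is a height function that extends $G$ and differs from $H_n$ by at most $\eta$.
All height functions with the same boundary values as $\widetilde H_n$ correspond
to families in $\Qc(S_n)$. Applying (T2) to $\widetilde H_n$, we obtain the
required lower bound.

Finally, $D$ has area $1/2$, and $\sigma\le\m$ with equality only at $(1/3,1/3)$.
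Thus $\Phi(\rho)\le\m/2$, and equality holds if and only if the function
$h=(x-y)/3$ is allowed. This means that $\rho\ge2/3$ almost everywhere.
Theorem \ref{t:var} follows.

\section{Proof of Theorem \ref{t:typ}}

Suppose that part (1) fails. Then, along a subsequence, there are sets $A_n$ of
forests with $\log|A_n|\ge\m d-o(n^2)$ such that the proportion in question
exceeds $\mu(\omega)+\varepsilon$ on all of them, or is less than
$\mu(\omega)-\varepsilon$ on all of them.
Let $\xi$ be uniformly distributed on $A_n$, and extend it by $\circ$ outside $\Delta$.
Set $\Delta^1=\Delta\cap nU$ and $\Delta^2=\Delta\setminus\Delta^1$.
Let $\nu_n^i$ be the law of $\xi$ seen from an independent uniformly chosen point
of $\Delta^i$. We may assume that $\nu^i_n$ converges weakly to a measure $\nu^i$.
Each $\Delta^i$ has order $n^2$ points and only $O(n)$ boundary points, and there
are fewer than $n$ merges. Therefore, $\nu^i$ is translation invariant and
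supported on $\Omega$.

Let $\Gamma$ be an $r\times r$ square in $\Z^2$. Its translates cover each point
$r^2$ times. By Shearer's inequality \cite{CGFS} and concavity of entropy,
$$
r^2\log|A_n|\le\sum_{v\in\Delta}\Ent(\xi|_{v+\Gamma})+O_r(n)\le
\sum_{i=1,2}|\Delta^i|\Ent(\nu^i_n|_\Gamma)+O_r(n).
$$
Divide by $r^2d$, and let first $n$ and then $r$ tend to infinity. We get
$\m\le\tau\ent(\nu^1)+(1-\tau)\ent(\nu^2)$, where $\tau>0$ is the ratio of the
areas of $U$ and $D$. By (T1), it follows that $\nu^1=\mu$.
This contradicts $|\nu^1(\omega)-\mu(\omega)|\ge\varepsilon$, and proves part (1).

We turn to part (2). Set $\Delta_\varepsilon=\{v\in\Delta:\delta(v)\ge\varepsilon n\}$.
For each fixed $\varepsilon>0$, the following two statements hold with probability
tending to $1$.

First, there are $o(n)$ merges in $\Delta_\varepsilon$. Indeed, the injection of
Proposition \ref{p:compare} produces a sink next to each merge.
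By Propositions \ref{p:lower} and \ref{p:upper} and Markov's inequality, the sum
of $\delta^{1/4}$ over the sinks is at most $Cn$ with probability tending to $1$.

Second, in every lattice rectangle in $\Delta_\varepsilon$, each symbol occupies
one third of the points, with a uniform error $o(n^2)$. This follows by applying
part (1) to the cells of an arbitrarily fine fixed grid.

Let $I$ be a horizontal segment in $\Delta_\varepsilon$, and let $I_t$ be its
translate by $t$ units downward, where $t\le\eta n$ and $\eta<\varepsilon/2$.
Count the arrows that enter and leave the rectangle between $I$ and $I_t$.
We see that the numbers of symbols $\dn$ on $I$ and on $I_t$ differ by at most
$t+o(n)$. Averaging over $t$, and letting $\eta$ tend to $0$, we conclude that
$I$ carries $|I|/3+o(n)$ symbols $\dn$, uniformly in $I$.
The same holds for the symbols $\lf$ on vertical segments.

Now let a path of the forest go from $(a,b)$ to $(a',b')$ inside
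$\Delta_\varepsilon$, and consider the rectangle $[a',a]\times[b',b]$.
Other paths cannot cross this path. Hence the number of arrows entering the
rectangle through its upper side and the number of arrows leaving it through its
left side differ by at most the number of merges plus $O(1)$.
Thus $(a-a')/3=(b-b')/3+o(n)$. In other words, $a-b$ changes by $o(n)$ along the path.

Every occupied point $(a,b)\in\Delta_\varepsilon$ lies on the path from some
source $s$. After its first $\lceil\varepsilon n\rceil$ steps, this path stays in
$\Delta_\varepsilon$ until it reaches $(a,b)$. Therefore,
$|2s-n-(a-b)|\le\varepsilon n+o(n)$. On the other hand, induction along the path
shows that $u(a,b+1)\le s<u(a+1,b)$. Set $u^0(a,b)=(n+1+a-b)/2$, which is $j+i/2$
in the original coordinates. For large $n$, we obtain
$$
u(a,b+1)\le u^0(a,b)+\varepsilon n,\qquad u(a+1,b)\ge u^0(a,b)-\varepsilon n
$$
at all occupied points of $\Delta_\varepsilon$.
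Each point of $\Delta_{3\varepsilon}$ has an occupied point strictly to its
southeast and another strictly to its northwest, both within $\varepsilon n$ in
each coordinate. Since $u$ is non-decreasing in $a$ and non-increasing in $b$, it
follows that $|u-u^0|\le2\varepsilon n$ on $\Delta_{3\varepsilon}$.
As $\varepsilon$ is arbitrary, this completes the proof of Theorem \ref{t:typ}.

\subsection*{Open problems}
\begin{enumerate}
\item Does $(\log V_n-\m d)/n$ converge? By Theorem \ref{t:reg}, it stays between
two positive constants.
\item Evaluate $\Phi(\rho)$ in closed form for constant densities $\rho<2/3$.
These include the weights all of whose parts have the same multiplicity.
\item Find the growth rate of the total number of faces of $GZ(1,2,\dots,n)$.
\end{enumerate}

\begin{thebibliography}{CGFS}

\bibitem[ACK]{ACK} B.\,H. An, Y. Cho, J.\,S. Kim, \emph{On the $f$-vectors of
Gelfand--Cetlin polytopes}, European J. Combin. \textbf{67} (2018), 61--77.

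\bibitem[BCKS]{BCKS} V. Batyrev, I. Ciocan-Fontanine, B. Kim, D. van Straten,
\emph{Mirror symmetry and toric degenerations of partial flag manifolds},
Acta Math. \textbf{184} (2000), 1--39.

\bibitem[CGFS]{CGFS} F. Chung, R. Graham, P. Frankl, J. Shearer, \emph{Some
intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A
\textbf{43} (1986), 23--37.

\bibitem[CKP]{CKP} H. Cohn, R. Kenyon, J. Propp, \emph{A variational principle for
domino tilings}, J. Amer. Math. Soc. \textbf{14} (2001), 297--346.

\bibitem[GZ]{GZ} I.\,M. Gelfand, M.\,L. Zetlin, \emph{Finite-dimensional
representations of the group of unimodular matrices}, Dokl. Akad. Nauk SSSR
\textbf{71} (1950), 825--828.

\bibitem[GV]{GV} I. Gessel, G. Viennot, \emph{Binomial determinants, paths, and hook
length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem[Go]{Go} V. Gorin, \emph{Lectures on random lozenge tilings}, Cambridge
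Studies in Advanced Mathematics 193, Cambridge University Press, 2021.

\bibitem[GKT]{GKT} P. Gusev, V. Kiritchenko, V. Timorin, \emph{Counting vertices in
Gelfand--Zetlin polytopes}, J. Combin. Theory Ser. A \textbf{120} (2013),
960--969; arXiv:1205.6336.

\bibitem[HL]{HL} O. Heilmann, E. Lieb, \emph{Theory of monomer-dimer systems},
Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem[KOS]{KOS} R. Kenyon, A. Okounkov, S. Sheffield, \emph{Dimers and amoebae},
Ann. of Math. \textbf{163} (2006), 1019--1056.

\bibitem[KST]{KST} V. Kiritchenko, E. Smirnov, V. Timorin, \emph{Schubert calculus
and Gelfand--Zetlin polytopes}, Russian Math. Surveys \textbf{67} (2012), 685--719.

\bibitem[Lie]{Lieb} E. Lieb, \emph{Solution of the dimer problem by the transfer
matrix method}, J. Math. Phys. \textbf{8} (1967), 2339--2341.

\bibitem[Lin]{Lin} B. Lindstr\"om, \emph{On the vector representations of induced
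matroids}, Bull. London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem[MS]{MS} O. McBryan, T. Spencer, \emph{On the decay of correlations in
$SO(n)$-symmetric ferromagnets}, Comm. Math. Phys. \textbf{53} (1977), 299--302.

\bibitem[Me]{Me} E.\,V. Melikhova, \emph{On the number of faces of Gelfand--Zetlin
polytopes}, St. Petersburg Math. J. \textbf{33} (2022), 553--568.

\bibitem[OEIS]{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences},
sequence A130715.

\bibitem[Sh]{Sh} S. Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005).

\bibitem[Sm]{Sm} C.\,J. Smyth, \emph{On measures of polynomials in several variables},
Bull. Austral. Math. Soc. \textbf{23} (1981), 49--63.

\bibitem[Y]{Y} J. Yan, \emph{Exact enumeration of lozenge tilings of a triangular
region}, arXiv:2607.05233.

\end{thebibliography}

\end{document}
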